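# Subdiagram matching is NP-complete in every dimension at least four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadzihasanovic and Kessler showed that higher-dimensional subdiagram matching is in P up to dimension 3. In higher dimensions they gave a factorial-time algorithm and asked whether a polynomial one exists. We prove that the problem is NP-complete in every dimension $d\ge4$. This holds for one fixed pattern, which has 21 cells when $d=4$, and for acyclic diagrams whose cells have at most five faces. We also improve the factorial bound to $2^N$ times a polynomial, where $N$ is the number of cells of dimension at least 4. The base 2 is optimal under the Strong Exponential Time Hypothesis.

## 1. Introduction

A diagram is a labelling of a *molecule* (called a regular molecule in [1]). Given diagrams of shapes $U$ and $V$ of the same dimension $d$, with $V$ round, the *subdiagram matching problem* asks for the label-preserving submolecule inclusions $V\hookrightarrow U$. These are the places where a rewrite rule with left-hand side $V$ can be applied. As in [1], shapes are given by their face lists and are promised to be molecules. Write $U_k$ for the set of $k$-dimensional cells of $U$.

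### Previous results

Hadzihasanovic and Kessler [1] proved the following. We use the numbering of the arXiv version.

- There are at most $|U_d|$ inclusions $V\hookrightarrow U$, and they can be listed in polynomial time (Theorem 69).
- Whether an inclusion is a submolecule inclusion can be decided in time $O\big(\prod_{k\le d}|U_k|!\,|U_k|\big)$ (Theorem 97).
- For fixed $d$, subdiagram matching is in NP (Proposition 99).
- It is in P if $U$ is *stably frame-acyclic*, which always holds for $d\le3$ (Corollary 112 and Theorem 121).

They left open whether there is a polynomial algorithm for $d\ge4$, and raised the possibility of NP-completeness. They also left open whether frame-acyclicity and stable frame-acyclicity coincide. The theory is developed further in [2, 3, 4], but I know of no later hardness result or improvement of the factorial bound.

### New results

**Theorem A.** For every $d\ge4$ there is a round $d$-dimensional molecule $V^{(d)}$ with $6d-3$ cells, two of them of dimension $d$, for which the following problem is NP-complete:

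> Given a $d$-dimensional molecule $U$, is there a submolecule inclusion $V^{(d)}\hookrightarrow U$?

The problem remains NP-hard under all of the following restrictions together:

1. $U$ is acyclic;
2. every cell of $U$ has at most five faces;
3. there is exactly one inclusion $V^{(d)}\hookrightarrow U$;
4. if $d\ge5$, then $U$ has only two cells of dimension $d$.

Thus, if $\mathrm P\ne\mathrm{NP}$, subdiagram matching in dimension $d$ is polynomial exactly when $d\le3$. Two top-dimensional cells is the minimum for a hard pattern, because every inclusion of an atom is a submolecule inclusion. Acyclicity is the strongest of the conditions studied in [2].

**Theorem B.** Let $N$ be the number of cells of $U$ of dimension at least 4.

1. Subdiagram matching can be solved in time $2^N|U|^{O(1)}$ for each fixed $d$, and in time $3^N|U|^{O(1)}$ uniformly in $d$.
2. Assume the Strong Exponential Time Hypothesis (SETH). For every fixed $d\ge4$ and $0<\varepsilon<1$, it cannot be solved in time $(2-\varepsilon)^N|U|^{O(1)}$, even for the pattern $V^{(d)}$.

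We use only this consequence of SETH [6]: for no such $\varepsilon$ can satisfiability of CNF formulas with $n$ variables and $m$ clauses be decided in time $(2-\varepsilon)^n(n+m)^{O(1)}$.

**Corollary C.**

1. For every $d\ge4$, it is NP-hard to decide whether a $d$-dimensional oriented graded poset is a molecule, even if the closure of every cell is an atom.
2. There is an acyclic, hence frame-acyclic, 4-dimensional molecule that is not stably frame-acyclic.

### Idea of the proof

In dimension 3, a match is rewritable exactly when no directed path leaves it and returns to it. Example 126 of [1] shows that rewrites elsewhere in a diagram can create and destroy such paths. We build a 3-dimensional molecule with one potential returning path for each clause of a formula. The 4-cells change the values of variables, and the path of a clause is broken exactly when the clause is satisfied. The pattern is a submolecule exactly when, at some intermediate stage, all these paths are broken.

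## 2. Preliminaries

An *oriented graded poset* is a finite graded poset in which the faces (lower covers) of each cell $y$ are partitioned into inputs $\Delta^-y$ and outputs $\Delta^+y$. We write $y:A\to A'$ to mean $\Delta^-y=A$ and $\Delta^+y=A'$. A *copy* of a cell is a new cell with the same inputs and outputs. Downward closure is denoted by $\operatorname{cl}$.

For a closed set $U$, let $\Delta_k^-U$ be the set of its $k$-cells that are not an output of a cell of $U$. Let $\Delta_k^+U$ be the set of those that are not an input. The boundary $\partial_k^\pm U$ is the closure of $\Delta_k^\pm U$ together with the maximal cells of dimension less than $k$. Put $\partial_kU=\partial_k^-U\cup\partial_k^+U$ and $\partial_{-1}U=\varnothing$. We omit $k$ when $k=\dim U-1$, and put $\operatorname{int}U=U\setminus\partial U$. The set $U$ is *round* if
$$\partial_k^-U\cap\partial_k^+U=\partial_{k-1}U\qquad\text{for all }k<\dim U.$$

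*Molecules* are generated from the point by two operations.

- The pasting $U\#_kW$ glues $U$ and $W$ along $\partial_k^+U\cong\partial_k^-W$. Its input and output $k$-boundaries are $\partial_k^-U$ and $\partial_k^+W$.
- For round molecules $L,L'$ of equal dimension with matching input and output boundaries, $L\Rightarrow L'$ glues them along their boundaries and adds one cell from $L$ to $L'$.

An *atom* is a molecule with a greatest cell, and a *$d$-molecule* is a molecule of dimension $d$. For round $L$, put $\langle L\rangle=(\partial^-L\Rightarrow\partial^+L)$. *Submolecule inclusions*, written $\sqsubseteq$, are composites of isomorphisms and inclusions of factors into pastings.

The *flow graph* $F(U)$ of a $d$-molecule has vertex set $U_d$, with an arc $y\to y'$ when $\Delta^+y\cap\Delta^-y'\neq\varnothing$. A set of vertices is *convex* if it contains every directed path between two of its members.

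The *oriented Hasse diagram* has all cells as vertices, with an arc $y\to y'$ when $y\in\Delta^-y'$ or $y'\in\Delta^+y$. A molecule is *acyclic* if this graph is acyclic. This condition goes back to Steiner [5].

We use the following known facts.

**(F1)** [1, items 31, 34, 43, 51, 60, 81]. Molecules have no nontrivial automorphisms. They are globular: for $j<k$, the $j$-boundaries of $\partial_k^\pm U$ are those of $U$. Input and output boundaries of molecules are molecules, and those of round molecules are round. Round molecules are pure, meaning that all maximal cells have the same dimension. The closure of any cell is a round submolecule. In a $d$-molecule, each $(d-1)$-cell is an input of at most one cell and an output of at most one cell, and the flow graph is acyclic.

**(F2)** [1, Proposition 53 and its proof]. Let $L\subseteq X$ be $d$-molecules, with $L$ round. If $L\sqsubseteq X$ and $L\Rightarrow L'$ is defined, then $X\cup(L\Rightarrow L')$, glued along $L$, is a molecule. Its input boundary is $X$, and its output boundary is
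$$X[L'/L]=(X\setminus\operatorname{int}L)\cup\operatorname{int}L'.$$
Moreover, $L'\sqsubseteq X[L'/L]$. Conversely, if $X[\langle L\rangle/L]$ is a molecule, then $L\sqsubseteq X$.

**(F3)** [1, Proposition 116, Theorems 119 and 122]. Let $L\subseteq X$ be $d$-molecules, with $L$ round. If $d\le2$, then $L\sqsubseteq X$. If $d=3$, then $L\sqsubseteq X$ if and only if $L_3$ is convex in $F(X)$.

**(F4)** Molecules of dimension at most 2 are acyclic [1, Proposition 117]. A pasting of two acyclic molecules is acyclic [2, Section 6].

For the last fact, let $V\subseteq U$ be $d$-molecules with $V$ round and $d\ge1$. The *pieces* are $V$ and the atoms $\operatorname{cl}\{y\}$ for $y\in U_d\setminus V$. For distinct pieces, write $P\to Q$ if $F(U)$ has an arc from a cell of $P$ to a cell of $Q$.

**(F5)** [1, Theorem 94 and the proof of Theorem 96]. For a topological order $P_1,\dots,P_t$ of the pieces, put
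$$Z_0=\partial^-U,\qquad Z_k=\partial_{d-1}^+Z_{k-1}\cup P_k.$$
Then $V\sqsubseteq U$ if and only if some topological order satisfies $\partial^-P_k\sqsubseteq\partial^-Z_k$ for all $k$. If this condition holds at the first $k$ indices, then $\partial^+Z_k$ is a molecule.

We call the operation in (F2) a *rewrite*. It *removes* $\operatorname{int}L$ and *creates* $\operatorname{int}L'$, and created cells are always new. The *trace* of a nonempty sequence of successive rewrites is the pasting, along $d$-boundaries, of the $(d+1)$-molecules given by (F2). Its input and output boundaries are the initial and final $d$-molecules.

## 3. Slices and the algorithm

Keep the notation of (F5). A set $I$ of pieces is *initial* if $P\to Q\in I$ implies $P\in I$. Let $M$ be the closure of the maximal cells of $U$ of dimension less than $d-1$. For initial $I$, define the *slice* $Y(I)$ by
$$T(I)=\Big(\Delta^-U\cup\bigcup_{P\in I}\Delta^+P\Big)\setminus\bigcup_{P\in I}\Delta^-P,\qquad Y(I)=\operatorname{cl}T(I)\cup M.$$
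In particular, $Y(\varnothing)=\partial^-U$. Adding a piece $P\notin I$ to $I$ is *legal* if $I\cup\{P\}$ is initial and $\partial^-P\sqsubseteq Y(I)$.

**Lemma 1.** We have $V\sqsubseteq U$ if and only if the set of all pieces can be reached from $\varnothing$ by legal additions. If the graph of pieces is acyclic, then $Y(I)$ is a molecule for every reachable $I$.

*Proof.* Call a $(d-1)$-cell *exposed* unless it is both an input and an output of $d$-cells belonging to a single piece. By (F1), an exposed cell lies in $\Delta^+P$ for at most one piece $P$, its producer, and in $\Delta^-Q$ for at most one piece $Q$, its consumer. If both exist, then $P\to Q$. The set $T(I)$ consists of the exposed cells whose producer, if any, is in $I$ and whose consumer, if any, is not.

Suppose $P\notin I$, and both $I$ and $I'=I\cup\{P\}$ are initial. The description above gives
$$T(I)\cap P=\Delta^-P,\qquad T(I')=(T(I)\setminus\Delta^-P)\cup\Delta^+P.$$
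Hence $Z=Y(I)\cup P$ has $\Delta^-Z=T(I)$ and $\Delta^+Z=T(I')$. Since $P$ is pure, the maximal cells of $Z$ of dimension less than $d-1$ are those of $U$. So $\partial^-Z=Y(I)$ and $\partial^+Z=Y(I')$.

By induction, along any topological order we have
$$\partial^-Z_k=Y(\{P_1,\dots,P_{k-1}\}),\qquad\partial^+Z_k=Y(\{P_1,\dots,P_k\}).$$
Both claims now follow from (F5). ∎

Legality depends only on the set of pieces already added, and not on their order. We can therefore use dynamic programming over subsets, as in Bellman and Held–Karp [7].

**Proof of Theorem B(1).** List the inclusions $V\hookrightarrow U$ by [1, Theorem 69] and compare labels. It remains to decide $V\sqsubseteq U$ for each of them.

For $d\le3$, use (F3). For $d\ge4$, reject if the graph of pieces has a cycle. Otherwise explore the sets reachable from $\varnothing$ by legal additions, visiting each set once. Decide each condition $\partial^-P\sqsubseteq Y(I)$ recursively. By (F1) and Lemma 1, the recursive inputs are valid and the answer is correct.

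Every molecule encountered is a subset of $U$. A call in dimension $k\ge4$ therefore has at most $|U_k|$ pieces. It considers at most $|U_k|2^{|U_k|}$ additions, each needing polynomial work and at most one recursive call. The total time is
$$|U|^{O(1)}\prod_{k=4}^d|U_k|\,2^{|U_k|},$$
with an absolute constant in the exponent. For fixed $d$, this is $2^N|U|^{O(1)}$. The uniform bound follows from $t2^t\le3^t$. ∎

## 4. Beads and relays

We first give two ways to produce round molecules.

**Lemma 2.** Suppose a sequence of rewrites starts at a round $d$-molecule $Y$ and removes every cell of $\operatorname{int}Y$. Then its trace $Z$ is round.

*Proof.* The set $\partial^-Z\cap\partial^+Z$ consists of the cells of $Y$ that are never removed, so it is contained in $\partial Y$. By globularity, $\partial Y=\partial_{d-1}Z$, and this set is contained in both $\partial^-Z$ and $\partial^+Z$. The lower boundaries of $Z$ are those of $Y$, so the remaining roundness conditions also hold. ∎

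Let $Y$ be a round $d$-molecule, with $d\ge2$. To *attach a bead* at $z\in\Delta^+Y$, adjoin a copy $z'$ of $z$ and a $d$-cell $z\to z'$. To attach a bead at $z\in\Delta^-Y$, adjoin a copy $z'$ and a $d$-cell $z'\to z$.

**Lemma 3.** Attaching a bead gives a round molecule. Its boundaries are those of $Y$, with $z$ replaced by $z'$.

*Proof.* Suppose $z\in\Delta^+Y$; the other case is symmetric. The result is $Y\#_{d-1}Z$, where $Z$ is the trace of the rewrite $\operatorname{cl}\{z\}\Rightarrow\operatorname{cl}\{z'\}$ on $\partial^+Y$. So it is a molecule with the stated boundaries. By purity, $z\notin\partial^-Y$. Thus the intersection of the two $(d-1)$-boundaries is unchanged, as are all lower boundaries. ∎

Let $X$ be a $d$-molecule, with $d\ge3$. Let $u,w\in X_d$ and $z\in\Delta^+u\cap\Delta^-w$. The *relay* $R(X,z)$ is obtained by adjoining six cells to $X$:

- a copy $z'$ of $z$, and a $d$-cell $\hat z:z'\to z$;
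- $d$-cells $u',w'$ with the faces of $u,w$, except that $z'$ replaces $z$;
- two $(d+1)$-cells
$$r:u\to\{u',\hat z\},\qquad r':\{\hat z,w\}\to w'.$$

Let $X'$ be $X$ with $u,z,w$ replaced by $u',z',w'$. By (F1), only $u$ and $w$ have $z$ as a face in $X$, so $X'\cong X$.

**Lemma 4.** The relay $R(X,z)$ is the trace of two rewrites leading from $X$ to $X'$. If $X$ is acyclic, so is $R(X,z)$.

*Proof.* By Lemma 3, $L=\operatorname{cl}\{u',\hat z\}$ and $L'=\operatorname{cl}\{\hat z,w\}$ are round molecules. They have the boundaries of $\operatorname{cl}\{u\}$ and $\operatorname{cl}\{w'\}$, respectively. Closures of cells are submolecules, so (F2) gives a molecule
$$X''=X[L/\operatorname{cl}\{u\}]=(X\setminus\{u\})\cup\{u',z',\hat z\}=X'[L'/\operatorname{cl}\{w'\}].$$
The last expression and (F2) show that $L'\sqsubseteq X''$. Thus $r$ rewrites $X$ to $X''$, and $r'$ rewrites $X''$ to $X'$.

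For acyclicity, collapse the three paths
$$u\to r\to u',\qquad z'\to\hat z\to z,\qquad w\to r'\to w'$$
of the oriented Hasse diagram to $u,z,w$, respectively. Every arc other than these six maps to an arc of $X$. A directed cycle would therefore give a nonempty closed walk in $X$. ∎

A *domino* is a round $d$-molecule whose interior is $\{u,z,w\}$, with $u,w$ of dimension $d$ and $z\in\Delta^+u\cap\Delta^-w$. We call $z$ its *middle cell*.

**Lemma 5.** Let $D\subseteq X$ be $d$-molecules, where $d\ge3$ and $D$ is a domino with middle cell $z$. Then $R(D,z)\subseteq R(X,z)$ is a domino, and
$$R(D,z)\sqsubseteq R(X,z)\iff D\sqsubseteq X.$$

*Proof.* The two rewrites remove $u,z,w$, so $R(D,z)$ is round by Lemma 2. Its interior is $\{r,\hat z,r'\}$. The inclusion $R(D,z)\subseteq R(X,z)$ has a single piece, with input boundary $D$, and $Y(\varnothing)=X$. Apply Lemma 1. ∎

## 5. A 3-molecule that evaluates a formula

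Fix a CNF formula $\Phi$ with variables $x_1,\dots,x_n$ and clauses $C_1,\dots,C_m$, where $n,m\ge1$.

### 5.1. The base

We first construct a 2-molecule $B$. As a string diagram, it has one wire for each variable and one for each clause, and each variable wire crosses each clause wire once.

Start with a directed path of $n+1$ edges
$$(o,\ a_{1,0},\dots,a_{n,0}).$$
Perform the following rewrites, each of which replaces a subpath by a new path with the same endpoints.

1. Apply $\delta:o\to(e,g)$.
2. Use $m-1$ *splitters*, each with one input and two outputs, to turn $g$ into $(c_{0,m},\dots,c_{0,1})$. If $m=1$, put $c_{0,1}=g$.
3. For $i=1,\dots,n$, and within this for $j=1,\dots,m$, apply the *crossing*
$$\chi_{ij}:(c_{i-1,j},\,a_{i,j-1})\to(a_{ij},\,c_{ij}).$$
4. Use $n+m-1$ *mergers*, each with two inputs and one output, to turn $(a_{1,m},\dots,a_{n,m},c_{n,m},\dots,c_{n,1})$ into one edge $h$.
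5. Apply $\mu:(e,h)\to o'$.

Let $B$ be the trace. It is an acyclic 2-molecule by (F2)–(F4). The edges $o,o',a_{i,0}$ are *outer*. Every other edge is *inner*: it is an output of one 2-cell and an input of a later one.

### 5.2. The molecules $X(\tau)$

A *state* is a matrix $\tau\in\{0,1\}^{n\times m}$. The crossing $\chi_{ij}$ is *blocked* if either $\tau_{ij}=1$ and $x_i\in C_j$, or $\tau_{ij}=0$ and $\neg x_i\in C_j$.

For each 2-cell $\alpha$ of $B$, divide the inner edges among its faces into *early* and *late* at $\alpha$. The early edges are as follows, and the rest are late.

| Cell | Early edges |
|---|---|
| $\delta$ | $e$ |
| $\mu$ | $h$ |
| splitter or merger | none |
| $\chi_{ij}$, not blocked | $a_{ij}$, and $a_{i,j-1}$ if $j>1$ |
| $\chi_{ij}$, blocked | $a_{ij}$, $c_{ij}$, and $a_{i,j-1}$ if $j>1$ |

The oriented graded poset $X(\tau)$ has the following cells.

- It contains the vertices and outer edges of $B$.

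- For each inner edge $f$, it has two edges $f^0,f^1$ with the endpoints of $f$, and a 2-cell $\bar f:f^1\to f^0$.

- For each 2-cell $\alpha\ne\delta$, it has three 2-cells $\alpha^0,\alpha^1,\alpha^2$. Their faces are those of $\alpha$, with each inner edge $f$ replaced as follows. In $\alpha^0$ use $f^0$, and in $\alpha^2$ use $f^1$. In $\alpha^1$ use $f^1$ if $f$ is early at $\alpha$, and $f^0$ if it is late.

- For each $\alpha\neq\delta$, it has two 3-cells
$$\begin{aligned}
p_\alpha&:\{\alpha^0\}\cup\{\bar f: f\in\Delta^-\alpha\text{ early}\}\to\{\alpha^1\}\cup\{\bar f:f\in\Delta^+\alpha\text{ early}\},\\
q_\alpha&:\{\alpha^1\}\cup\{\bar f: f\in\Delta^-\alpha\text{ late}\}\to\{\alpha^2\}\cup\{\bar f:f\in\Delta^+\alpha\text{ late}\}.
\end{aligned}$$

- For $\delta$, it has a further edge $e^*$ with the endpoints of $e$, four 2-cells
$$\delta^0:o\to(e^*,g^0),\quad\lambda^0:e^*\to e^0,\quad\lambda^1:e^*\to e^1,\quad\delta^2:o\to(e^1,g^1),$$
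and two 3-cells
$$p_\delta:\lambda^0\to\{\lambda^1,\bar e\},\qquad q_\delta:\{\delta^0,\lambda^1\}\to\{\delta^2,\bar g\}.$$

We abbreviate $p_{\chi_{ij}},q_{\chi_{ij}}$ to $p_{ij},q_{ij}$.

**Lemma 6.** $X(\tau)$ is a 3-molecule.

*Proof.* First we check that each listed 3-cell is a valid rewrite rule. The closure of its inputs is a 2-dimensional atom with beads attached at distinct faces, and so is the closure of its outputs. Both are round molecules by Lemma 3.

Their boundaries agree. For $\alpha\ne\delta$, both sides have the input and output paths of $\alpha$, with these superscripts on inner edges:

| Rule | Early input | Late input | Early output | Late output |
|---|---|---|---|---|
| $p_\alpha$ | 1 | 0 | 0 | 0 |
| $q_\alpha$ | 1 | 1 | 1 | 0 |

Both sides of $p_\delta$ go from $e^*$ to $e^0$. Both sides of $q_\delta$ go from $o$ to $(e^1,g^0)$.

Now take $B$, rename each inner edge $f$ as $f^0$ and each 2-cell $\alpha\ne\delta$ as $\alpha^0$, and substitute $\operatorname{cl}\{\delta^0,\lambda^0\}$ for $\operatorname{cl}\{\delta\}$. This gives a 2-molecule, by Lemma 3 and (F2). Process the 2-cells $\alpha$ of $B$ in their order of construction, applying $p_\alpha$ and then $q_\alpha$.

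By induction, after a nonempty initial segment has been processed, the current 2-cells are:

- $\alpha^2$ for processed $\alpha$;
- $\alpha^0$ for unprocessed $\alpha$;
- $\bar f$ for each edge $f$ from a processed cell to an unprocessed one.

So the inputs of each rule are present when it is applied, and by (F3) their closure is a submolecule. For $\alpha\ne\delta$, the two rewrites create $\alpha^1,\alpha^2$ and the cells $f^1,\bar f$ for inner outputs $f$. They remove $\alpha^0,\alpha^1$ and the cells $f^0,\bar f$ for inner inputs $f$. For $\delta$, they create $\lambda^1,e^1,\bar e,\delta^2,g^1,\bar g$. Thus every listed cell is introduced exactly once, and the trace is $X(\tau)$. ∎

The face lists show that $F(X(\tau))$ has exactly the following arcs.

- There is an arc $p_\alpha\to q_\alpha$ for every $\alpha$.
- Each inner edge $f$ from $\alpha$ to $\beta$ gives an arc through $\bar f$. It starts at $p_\alpha$ if $f$ is early at $\alpha$, and at $q_\alpha$ otherwise. It ends at $p_\beta$ if $f$ is early at $\beta$, and at $q_\beta$ otherwise.

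In particular, the order used in Lemma 6 is a topological order.

### 5.3. Three kinds of round subset

Define closed subsets of $X(\tau)$ by
$$D=\operatorname{cl}\{p_\delta,q_\mu\},\qquad G_{ij}=\operatorname{cl}\{p_{ij},q_{ij}\},\qquad K_i=\bigcup_{j=1}^mG_{ij}.$$

**Lemma 7.**

1. $D$ is a domino with 15 cells and middle cell $\bar e$. Its isomorphism type is independent of $\Phi$ and $\tau$.
2. $G_{ij}$ and $K_i$ are round submolecules of $X(\tau)$, and their input and output boundaries do not depend on $\tau$. Their interiors are
$$\operatorname{int}G_{ij}=\{p_{ij},\chi_{ij}^1,q_{ij}\},\qquad\operatorname{int}K_i=\bigcup_j\operatorname{int}G_{ij}\ \cup\ \{\bar a_{ij}:1\le j<m\}.$$

*Proof.* (1) The set $\operatorname{cl}\{\lambda^0,\mu^1\}$ is an atom with a bead. It is round, with interior $\{\lambda^0,e^0,\mu^1\}$. Apply $p_\delta$ and then $q_\mu$ to this molecule, using (F3). All three interior cells are removed, and the result is $\operatorname{cl}\{\lambda^1,\mu^2\}$. The trace is $D$. It is round by Lemma 2, with interior $\{p_\delta,\bar e,q_\mu\}$. Its cells are three vertices and
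$$e^*,e^0,e^1,h^1,o';\qquad\lambda^0,\lambda^1,\bar e,\mu^1,\mu^2;\qquad p_\delta,q_\mu.$$
Their face relations do not depend on $\Phi$ or $\tau$.

(2) The strip $\operatorname{cl}\{\chi_{i1},\dots,\chi_{im}\}\subseteq B$ is the trace of rewrites that remove the whole interior of the path $(c_{i-1,m},\dots,c_{i-1,1},a_{i,0})$. It is round by Lemma 2. Its interior consists of its crossings and the edges $a_{ij}$ with $1\le j<m$.

By Lemma 3,
$$\operatorname{cl}\{\chi^0_{ij},\ \bar c_{i-1,j}:1\le j\le m\}$$
is therefore a round 2-molecule. Its interior consists of the displayed 2-cells, the edges $c^0_{i-1,j}$, and the edges $a^0_{ij}$ with $1\le j<m$. Applying $p_{i1},q_{i1},\dots,p_{im},q_{im}$ removes all of these. The trace is $K_i$, which is thus a round molecule.

The same argument applies to $G_{ij}$, starting from $\chi^0_{ij}$ with the beads on its inner inputs.

In both cases the initial and final 2-molecules are independent of $\tau$. The interior of the trace consists of its 3-cells and the cells that are created and later removed, which gives the stated formulas. Finally, the 3-cells of each set are consecutive in a topological order of $F(X(\tau))$. They therefore form a convex set, and (F3) applies. ∎

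Call $\tau$ *good* if, for every $j$, some crossing $\chi_{ij}$ is blocked.

**Lemma 8.** $D\sqsubseteq X(\tau)$ if and only if $\tau$ is good.

*Proof.* By (F3), we must decide whether $\{p_\delta,q_\mu\}$ is convex. Suppose that for some $j$ no $\chi_{ij}$ is blocked. Following the wire of $C_j$ gives a path
$$p_\delta\to q_\delta\to\cdots\to q_{1j}\to q_{2j}\to\cdots\to q_{nj}\to\cdots\to p_\mu\to q_\mu.\tag{$*$}$$
The first and last omitted segments consist of cells $q_\alpha$ for splitters and mergers, respectively. So the set is not convex.

Suppose instead that $\tau$ is good, and let $i(j)$ be the least $i$ for which $\chi_{ij}$ is blocked. Let $S$ consist of $q_\delta$, the cells $q_\alpha$ for splitters $\alpha$, and the cells $q_{ij}$ with $i\le i(j)$.

No arc leaves $S$. Indeed, arcs from $q_\delta$ and from the splitter cells end at splitter cells of $S$ or at cells $q_{1j}$. For $i<i(j)$, the only arc from $q_{ij}$ goes to $q_{i+1,j}$. A blocked crossing has no late output, so no arc starts at $q_{i(j),j}$.

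The only arcs from $p_\delta$ go to $q_\mu$ and to $q_\delta\in S$. Since $q_\mu\notin S$, the direct arc is the only path from $p_\delta$ to $q_\mu$. The flow graph is acyclic, so $\{p_\delta,q_\mu\}$ is convex. ∎

## 6. The reduction in dimension four

### 6.1. Construction

By Lemmas 4 and 7 and (F2), the following moves can be applied to $X(\tau)$.

- The *switch* $s_{ij}$ applies when $\tau_{ij}=0$. It rewrites $G_{ij}$ into its version with $\tau_{ij}=1$.
- The *long switch* $\ell_i$ applies when $\tau_{i1}=\dots=\tau_{im}=0$. It rewrites $K_i$ into its version with all these entries equal to 1.
- A relay can be applied at $\bar e$, or at $\bar a_{ij}$ for $1\le j<m$.

A switch or long switch produces $X(\tau')$ for the updated state $\tau'$. It creates new interior cells even when the two versions are isomorphic. A relay produces a molecule isomorphic to $X(\tau)$. In describing later moves, we let its three primed cells take over the names of the originals.

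We group the moves into *blocks* $0,1,\dots,n$. Block 0 is the relay at $\bar e$. For $i\ge1$ there are two versions of block $i$.

- **Coarse version:** the single move $\ell_i$.
- **Fine version:** the sequence
$$s_{i1},\ \text{relay at }\bar a_{i1},\ s_{i2},\ \text{relay at }\bar a_{i2},\ \dots,\ \text{relay at }\bar a_{i,m-1},\ s_{im}.$$

The coarse version has few 4-cells and will give Theorem B(2). The fine version has small cells and will give Theorem A.

Fix one version. Start at $X(\mathbf0)$, where $\mathbf0$ is the zero state, and perform all the blocks. Let $U$ be the trace, and put
$$V=R(D,\bar e)\subseteq U.$$
Then $U$ is a 4-molecule with $O(nm)$ cells, and its face lists can be computed in polynomial time. By Lemmas 5 and 7, $V$ is a domino with 21 cells, independent of $\Phi$, and $\partial^-V=D$.

**Lemma 9.** The blocks can be performed in any order, and the trace is always $U$.

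*Proof.* Block 0 applies in every state and does not change the state. Block $i\ge1$ applies whenever all entries $\tau_{ij}$ are zero, and changes only those entries. So every order is possible.

Put $K_0=D$, and regard each $K_i$ as a subset of $X(\mathbf0)$. Block $i$ uses only cells of $K_i$ and cells that it creates itself. The cells of $X(\mathbf0)$ that it removes are those of $\operatorname{int}K_i$. By Lemma 7, these lie in no other $K_{i'}$. Hence the cells created by a block, and their faces, do not depend on which other blocks came before it. ∎

### 6.2. Correctness

Call $\Phi$ *ordered* if $\neg x_i\in C_j$ and $x_i\in C_k$ always imply $j<k$.

Satisfiability of ordered formulas is NP-hard, by a standard transformation. Given any CNF formula, replace each literal $\neg x$ by a new variable $x'$, and put the clauses $\neg x\vee\neg x'$ first. The result is ordered. A satisfying assignment of the original formula extends by $x'=\neg x$. Conversely, in a satisfying assignment of the new formula, $x'$ implies $\neg x$, so the original formula is satisfied.

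**Proposition 10.** Use the coarse version with any $\Phi$, or the fine version with an ordered $\Phi$. Then $V\sqsubseteq U$ if and only if $\Phi$ is satisfiable.

*Proof.* Suppose $\sigma\in\{0,1\}^n$ satisfies $\Phi$. Perform the blocks $i$ with $\sigma_i=1$, then block 0, and then the remaining blocks. Block 0 is applied in the state $\tau_{ij}=\sigma_i$, which is good. Lemma 8 gives $D\sqsubseteq X(\tau)$, so Lemma 5 gives $V\sqsubseteq R(X(\tau),\bar e)$. By Lemma 9, this relay is a factor in a pasting decomposition of $U$. Hence $V\sqsubseteq U$.

Conversely, suppose $V\sqsubseteq U$. Take a sequence of legal additions from Lemma 1, and let $I$ be the set of pieces added before $V$. These pieces are atoms, which we identify with their 4-cells. The set $I$ is initial, and $D\sqsubseteq Y(I)$. Define $\tau_{ij}=1$ exactly when $\ell_i\in I$ in the coarse version, or $s_{ij}\in I$ in the fine version.

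*The state $\tau$ is good.* By definition, $Y(I)$ contains every 3-cell that lies in $X(\mathbf0)$ or is an output of a member of $I$, provided that it is not an input of a member of $I$. In particular, it contains the original cells $p_\delta,q_\delta,p_\mu,q_\mu$, and $q_\alpha$ for every splitter and merger.

It also contains the version of $q_{ij}$ for the value $\tau_{ij}$. To see this, note that the relays in block $i$ replace only cells $p_{ij}$ and $\bar a_{ij}$. So the old $q_{ij}$ is an input only of its switch or long switch. The new $q_{ij}$ is an output of that cell and an input of no 4-cell.

No move replaces any of the 2-cells that give the arcs of $(*)$. Consequently, if some clause had no blocked crossing in $\tau$, the path $(*)$ would be present in $F(Y(I))$. By (F3), this contradicts $D\sqsubseteq Y(I)$.

*The state $\tau$ gives a satisfying assignment.* In the coarse version, $\tau_{ij}$ does not depend on $j$, so this is immediate.

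In the fine version, the two 4-cells $r,r'$ of the relay at $\bar a_{ij}$ give a path
$$s_{ij}\to r\to r'\to s_{i,j+1}$$
in $F(U)$. Indeed, the input of $r$ is the cell $p_{ij}$ created by $s_{ij}$, and the output of $r'$ is the cell $p_{i,j+1}$ removed by $s_{i,j+1}$. Since $I$ is initial,
$$\tau_{i1}\ge\tau_{i2}\ge\dots\ge\tau_{im}.$$
Set $\sigma_i=1$ exactly when $\tau_{ik}=1$ for some $k$ with $x_i\in C_k$. Given a clause $C_j$, choose a blocked crossing $\chi_{ij}$.

- If $\tau_{ij}=1$, then $x_i\in C_j$ and $\sigma_i=1$.
- If $\tau_{ij}=0$, then $\neg x_i\in C_j$. Every $k$ with $x_i\in C_k$ has $k>j$, and hence $\tau_{ik}=0$. So $\sigma_i=0$.

In both cases, $\sigma$ satisfies $C_j$. ∎

### 6.3. The restrictions

**Lemma 11.** In both versions, there is exactly one inclusion $V\hookrightarrow U$. In the fine version, $U$ is acyclic and every cell has at most five faces.

*Proof.* Every 2-cell of $V$ has at most three faces. Every 4-cell of $U$ outside $V$ has some $\chi^0_{ij}$ in its closure, and this 2-cell has four faces. So every inclusion $V\hookrightarrow U$ sends the 4-cells of $V$ into $V$. Its image is $V$ by purity, and it is the identity by (F1).

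Now take the fine version. The face lists show that cells of $X(\tau)$ have at most five faces, and primed cells have as many faces as their originals. A switch has four faces. The cells $\hat z,r,r'$ of a relay have at most three.

The molecule $U$ is a pasting of relays $R(X(\tau),z)$ and traces of single switches on molecules $X(\tau)$. By (F4) and Lemma 4, it suffices to prove that $X(\tau)$ is acyclic, with or without one switch attached.

Define a function from this poset to $B$ as follows.

- Vertices and outer edges map to themselves.
- The cells $f^0,f^1,\bar f$ map to $f$.
- The cells $\alpha^k,p_\alpha,q_\alpha$ map to $\alpha$.
- The cells $e^*,\lambda^0,\lambda^1$ map to $\delta$.
- The switch $s_{ij}$, if present, and its three new cells map to $\chi_{ij}$.

By the face lists, an arc of the oriented Hasse diagram joining different fibres maps to an arc of $B$, with two exceptions. These are $v\to e^*$ and $e^*\to v'$, where $e:v\to v'$. They correspond to the directed paths $v\to o\to\delta$ and $\delta\to e\to v'$ in $B$.

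Since $B$ is acyclic, any directed cycle must lie in one fibre. But in each fibre with more than one cell, all arcs go forward in the following order.

| Fibre over | Order |
|---|---|
| an inner edge $f$ | $f^1,\ \bar f,\ f^0$ |
| $\delta$ | $\delta^0,\ e^*,\ \lambda^0,\ p_\delta,\ \lambda^1,\ q_\delta,\ \delta^2$ |
| $\alpha\ne\delta$, without a switch | $\alpha^0,\ p_\alpha,\ \alpha^1,\ q_\alpha,\ \alpha^2$ |
| the switched crossing $\chi$ | $\chi^0,\ p,\ \chi^1,\ q,\ s,\ \tilde p,\ \tilde\chi^1,\ \tilde q,\ \chi^2$ |

Here tildes mark the cells created by the switch $s$. So there is no cycle. ∎

## 7. Proofs of the main results

Put $(U^{(4)},V^{(4)})=(U,V)$. Given the domino $V^{(d)}\subseteq U^{(d)}$ with middle cell $z_d$, define
$$U^{(d+1)}=R(U^{(d)},z_d),\qquad V^{(d+1)}=R(V^{(d)},z_d).$$
Each step adds six cells. By Lemma 5, $V^{(d)}$ is a domino with $21+6(d-4)=6d-3$ cells, and it is independent of $\Phi$. Under the hypotheses of Proposition 10, the same lemma gives
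$$V^{(d)}\sqsubseteq U^{(d)}\iff\Phi\text{ is satisfiable}.\tag{$**$}$$

For $d\ge5$, the only $d$-cells of $U^{(d)}$ are the two in $V^{(d)}$. By (F1), the inclusion $V^{(d)}\hookrightarrow U^{(d)}$ is then unique. For $d=4$, it is unique by Lemma 11.

**Proof of Theorem A.** Membership in NP is [1, Proposition 99]. For hardness, apply the fine construction to ordered formulas and use $(**)$. Restrictions 3 and 4 have just been checked. Restrictions 1 and 2 hold for $d=4$ by Lemma 11. Relays preserve restriction 1 by Lemma 4, and restriction 2 by their face lists. ∎

**Proof of Theorem B(2).** Apply the coarse construction to an arbitrary CNF formula. Then $U^{(4)}$ has exactly $n+2$ cells of dimension 4. For fixed $d$, the molecule $U^{(d)}$ has $O(nm)$ cells, and
$$N\le n+2+6(d-4).$$
By $(**)$ and uniqueness of the inclusion, an algorithm with running time $(2-\varepsilon)^N|U|^{O(1)}$ would decide satisfiability in time $(2-\varepsilon)^n(n+m)^{O(1)}$. This contradicts SETH. ∎

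**Proof of Corollary C.** (1) Form $U^{(d)}[\langle V^{(d)}\rangle/V^{(d)}]$ by replacing the three interior cells of $V^{(d)}$ with one cell. The closure of every cell in this poset is an atom. By (F2) and $(**)$, the poset is a molecule exactly when $\Phi$ is satisfiable.

(2) We use three facts from [1].

- Acyclic molecules are frame-acyclic (Lemma 108).
- If $U$ is stably frame-acyclic and $V\sqsubseteq U$ is round of the same dimension, then $U[\langle V\rangle/V]$ is frame-acyclic (item 103, the definition).
- In a frame-acyclic molecule $W$, every topological order of $F(W)$ comes from a layering, and so its first cell $y$ satisfies $\partial^-\operatorname{cl}\{y\}\sqsubseteq\partial^-W$ (Propositions 83 and 85, Theorem 102).

Take the fine construction for the formula consisting of the single clause $(x_1)$. Then $U$ is acyclic and $V\sqsubseteq U$. The molecule $W=U[\langle V\rangle/V]$ has two 4-cells: the switch $s_{11}$ and the top cell $y$ of $\langle V\rangle$. There is no arc between them, so $(y,s_{11})$ is a topological order.

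If $W$ were frame-acyclic, we would have
$$D=\partial^-\operatorname{cl}\{y\}\sqsubseteq\partial^-W=X(\mathbf0).$$
This contradicts Lemma 8, because the zero state is not good. So $U$ is not stably frame-acyclic. ∎

**Consequence for rewriting machines.** The question motivating [1] was whether a machine that operates by higher-dimensional rewriting can reasonably be charged constant cost per step. In a fixed dimension, only finitely many atoms have all their cells with at most five faces. Label each cell in Theorem A by the isomorphism type of its closure; every inclusion preserves these labels. It follows that for each $d\ge4$ there is a fixed finite signature and a single fixed rule, $V^{(d)}\Rightarrow\langle V^{(d)}\rangle$, for which deciding whether one rewrite step is possible is NP-complete.
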